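\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\BPP}{\ensuremath{\mathcal{BPP}}}
\newcommand{\GapVC}{\textrm{Gap-VC}}
\newcommand{\HamCycle}{\textrm{HamCycle}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\waste}{\mathrm{waste}}

\begin{document}

\title{On Vertex Percolation and the $\NP$-Hardness of Hamiltonicity}
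\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hamiltonicity stays hard when each vertex of a worst-case $n$-vertex graph is kept
independently with probability $p$, for every $p \geq \frac{1}{n^{1-\eps}}$, unless $\NP \subseteq \BPP$.
This answers a question of Reichman and Shinkar. The result holds for undirected and for directed
graphs, and with a constant gap: it is hard to tell whether the surviving graph is Hamiltonian or
every path in it misses a constant fraction of the vertices.

We derive it from a general theorem on reductions with faulty gadgets. Each gadget has to work only with
some small constant probability, and the broken gadgets may behave in an essentially arbitrary way.
The same theorem shows that Triangle Packing and 3-Dimensional Matching are hard to approximate
under random vertex deletions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
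\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The instances produced by an $\NP$-hardness proof are assembled from gadgets, and a gadget that loses a
single vertex usually stops working. It is natural to wonder whether the hardness is as fragile as the
proof. Reichman and Shinkar~\cite{RS} made this question precise by applying independent random deletions
to worst-case instances. In \emph{vertex percolation} we start from an arbitrary graph $G$, keep each
vertex independently with probability $p$, and have to solve the problem on the subgraph $G_p$ induced
by the survivors. \emph{Edge percolation} is defined in the same way.

They showed that Coloring, Independent Set and Vertex Cover keep their hardness under both kinds of
deletions, and proved similar results for constraint satisfaction and Subset-Sum. For Hamiltonicity they
handled edge percolation of directed graphs. Vertex percolation is the first of their open questions.
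They left it unresolved even for constant $p<1$, and raised the possibility that no reduction to
Hamiltonicity can withstand it. In this paper we show that the problem is hard for all
$p \geq \frac{1}{n^{1-\eps}}$.

\paragraph{A first example.}
The usual protection against deletions is to replace each vertex by a large cloud of copies. For
Hamiltonicity this erases the problem. If the clouds are large cliques, then the new graph is Hamiltonian
as soon as the old one is connected, since a tour may return to a cloud many times. Hardness comes from
vertices that can be used \emph{exactly once}, whereas the size of a percolated cloud is random, and its
residue modulo any fixed number is nearly uniform.

Random residues, however, can carry a hard problem. Let $X$ be a graph, let $q \gg |E(X)|$ be a prime,
and choose $r \in \F_q^{E(X)}$ uniformly at random. Call a vector \emph{local} if it is supported on the
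edges at a single vertex. How many local vectors are needed to write $r$ as a sum? With high probability
no coordinate of $r$ vanishes, and then the answer is exactly the vertex cover number of $X$. Thus the
question is $\NP$-hard although $r$ is pure noise. In our reduction $r$ records the random fluctuations
created by the deletions, and every local vector used to cancel them has the same small cost.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Motivation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Hamiltonicity is a good candidate for a problem that noise makes easy. Unlike Coloring and Independent
Set, it is known to have efficient algorithms on $G(n,p)$, all the way down to the
threshold~\cite{BFF}. Moreover, when $p$ is small, any fixed gadget survives only rarely. Adding more
copies of it does not obviously help, because the broken copies outnumber the intact ones, must also be
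visited by the tour, and offer it shortcuts.

This difficulty is shared by packing and covering problems in which a vertex is a resource to be used
once. Repeating a variable or a constraint preserves the meaning of an instance. Repeating a resource
moves the instance towards its linear programming relaxation. Hence these problems call for a different way
of tolerating faults.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Our results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Below, $n$ is the number of vertices before the deletions, $\eps>0$ is an arbitrary constant, and
``hard'' means that a polynomial time algorithm would imply $\NP \subseteq \BPP$. The algorithm is allowed to see both $G$
and $G_p$.

\begin{itemize}
\item
For every $p \geq \frac{1}{n^{1-\eps}}$ it is hard to decide whether $G_p$ is Hamiltonian, in undirected
as well as in directed graphs. It is hard even to distinguish the case that $G_p$ is Hamiltonian from the
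case that $\Omega(np)$ disjoint paths are needed to cover it. Consequently, Longest Path and TSP with
distances 1 and 2 are hard to approximate on $G_p$ within an absolute constant, which does not
deteriorate as $p \to 0$ (Theorem~\ref{thm:ham} and Corollary~\ref{cor:ham}).

The range of $p$ is essentially the largest possible: for $p = n^{-1+o(1)}$ exhaustive search
takes time $2^{n^{o(1)}}$.

\item
We prove a general hardness theorem for networks of faulty gadgets (Theorem~\ref{thm:faulty}). A working
gadget behaves like a triple in 3-Dimensional Matching: it gains one if it receives all three of its
resources, and nothing otherwise. We allow the supply of each resource to be random, and each gadget to be
drawn from any known distribution that gives working gadgets probability at least $\theta>0$. The other
gadgets are subject only to a mild condition, which every finite family satisfies. The optimum is then hard
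to approximate, however small the constant $\theta$ is.

\item
For every $p \geq \frac{1}{n^{1-\eps}}$ the maximum number of disjoint triangles in $G_p$ is hard to
approximate within an absolute constant. The same holds for 3-Dimensional Matching when elements are
deleted at random (Theorem~\ref{thm:triangles}).
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Our techniques}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We distinguish two kinds of reductions. The second is the one defined in~\cite{RS}.

\begin{definition}
A polynomial time map from a promise problem to a graph problem is a \emph{weakly robust} reduction if,
for every input satisfying the promise, its output $G$ is such that with high probability $G_p$ has the
same answer as the input. It is \emph{robust} if, in addition, $G$ itself has this answer.
\end{definition}

Weak robustness is all that is needed for hardness of percolated instances, as one can sample $G_p$ and
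run the algorithm on it. We give a deterministic weakly robust reduction whenever
$p \geq \frac{1}{n^{1-\eps}}$ is bounded away from 1. We obtain the additional property of $G$ only when
$p$ is polynomially small (Corollary~\ref{cor:robust}).

The reduction has three ingredients. First, resources are kept in large \emph{pools}, and each of the
three kinds of resources is given a price. Every gadget, broken or not, has a favorite demand at these
prices, and we choose the sizes of the pools to meet the expected demand. The broken gadgets then
contribute a large but predictable term to the optimum. The prices add up to 1, so a working gadget is
indifferent between taking all three of its resources and taking none.

Second, the prices are \emph{generic} subject to this one equation. As a result, the only change that
any gadget can make for free is to add the same number to all three of its demands. Broken gadgets
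therefore have no free moves beyond those of the working ones, and we never need to find out what they do.

Third, the pools are indexed by the local vectors of the example above, and gadgets are attached to
triples of vectors that sum to zero. Turning working gadgets on and off absorbs the fluctuations of supply
and demand, except for an invariant $r \in \F_q^{E(X)}$. Cancelling $r$ has a cost proportional to the
vertex cover number of $X$. This cost is a tiny fraction of the optimum, but it is linear in $|V(X)|$,
while the standard deviation of the predictable term is $O(\sqrt{|V(X)|})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Related Works}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closest work is~\cite{RS}, together with its later version with Bennett~\cite{BRS}. The reduction
of~\cite{RS} for Hamiltonicity under edge percolation routes the tour through large cliques and keeps the
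original vertices as bottlenecks. It depends on these vertices never being deleted. To our knowledge, no
hardness result for vertex percolation was known for any constant $p<1$. Gamarnik, Goldberg and
Weber~\cite{GGW} proved hardness for independent sets in worst-case graphs with random weights. In the
absence of deletions, the inapproximability results that we extend are due to Papadimitriou and
Yannakakis~\cite{PY}, Karger, Motwani and Ramkumar~\cite{KMR}, and Kann~\cite{Kann}.

Long cycles in random induced subgraphs have recently been studied from the extremal side. See
\cite{DKM} for regular Dirac graphs, \cite{HLMS} for tournaments, and \cite{CHS} for the use of vertex
sampling in finding almost spanning cycles. These works give sufficient conditions. Our theorem shows
that no efficiently checkable condition can decide the question for all graphs.

The passage from an integer program to a problem in a finite abelian group, with costs given by dual
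prices, is Gomory's group relaxation~\cite{Gomory}. Aliev~\cite{Aliev} showed that the largest value of a
group problem over all residues is $\NP$-hard to compute. In our setting the residue is random, and most
of the integer program is not under our control. Joining many gadgets to a set of universal vertices is a
standard way to turn path covers into Hamiltonian cycles (see, e.g.,~\cite{BBV}). For triangles we use the
gadget of Garey and Johnson~\cite{GJ} and Graver's decomposition of integer solutions~\cite{Graver}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\N=\{0,1,2,\dots\}$ and $\one=(1,1,1)$. Vectors are compared coordinatewise, and $v \wedge L$
is the vector with coordinates $\min(v_i,L)$. When $p$ depends on $n$, we assume that it is a rational number
computable in time polynomial in $n$.

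A \emph{path cover} of a graph $H$ is a collection of vertex-disjoint paths containing all its vertices,
and $\pc(H)$ is the least number of paths in such a cover. A single vertex counts as a path. Every
path has two \emph{ends}, which in this case lie at the same vertex. We denote the size of a minimum
vertex cover of $X$ by $\tau(X)$. Our starting point is the following consequence of the PCP
Theorem~\cite{AS,ALMSS}.

\begin{theorem}[\cite{AK,CC}]\label{thm:vc}
There is a constant $\rho \in (0,1)$ for which the following problem, $\GapVC$, is $\NP$-hard. Given a
simple 3-regular graph $X$ on $t$ vertices and an integer $0 \leq \kappa \leq t$, distinguish the YES-case
$\tau(X) \leq \kappa$ from the NO-case $\tau(X) \geq \kappa+\rho t$.
\end{theorem}

Note that the promise is preserved if we take disjoint copies of $X$ and multiply $\kappa$ by their
number. In the analysis of our reductions, ``with high probability'' means with probability
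$1-O(1/t)$. By Chebyshev's inequality, a random variable of variance $O(t)$ is with high probability within
$\xi t$ of its mean, for every constant $\xi>0$. Besides the Chernoff bound, we use a special case of
Bernstein's inequality (see, e.g.,~\cite[Section 2.8]{Vershynin}).

\begin{theorem}\label{thm:bernstein}
For all $B,L \geq 1$ there is $c>0$ such that independent, identically distributed random variables
$Y_1,\dots,Y_N \geq 0$ with $\E[2^{Y_1/L}] \leq B$ satisfy
\[
    \Pr\Big[\,\Big|\sum_{j=1}^N Y_j - N\,\E[Y_1]\Big| > N^{2/3}\Big] \leq 2\exp(-cN^{1/3}).
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Faulty Gadgets and Percolation}\label{sec:faulty}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{gadget} is a non-increasing function $f : \N^3 \to \N$ such that $f(v)=f(v \wedge L)$ for some $L$
and all $v$. It is specified by its table on $\{0,\dots,L\}^3$. We think of $f(v)$ as the cost of the
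gadget when it receives $v_i$ units of the $i$-th resource. A gadget is a \emph{switch} if
$f(v)=f(0)-1$ for $v \geq \one$ and $f(v)=f(0)$ otherwise.

\begin{definition}
A gadget $f$ is \emph{$B$-tame} if for all $a,v \in \N^3$ we can write $v-a=\sum_j \sigma_j$, where
$\sigma_j \in \{-B,\dots,B\}^3$ and $a+\sigma_j \in \N^3$ for all $j$, and
\[
    \sum_j \big(f(a+\sigma_j)-f(a)\big) \leq f(v)-f(a).
\]
A finitely supported distribution $\mu$ on $B$-tame gadgets is \emph{$(B,\theta)$-admissible} if
$\E_{f \sim \mu}[2^{f(0)}] \leq B$ and $f \sim \mu$ is a switch with probability at least $\theta$.
\end{definition}

The next claim shows that \emph{every} finitely supported distribution with a switch in its support is
admissible for some $B$ and $\theta$.

\begin{claim}\label{claim:tame}
If a gadget satisfies $f(v)=f(v \wedge B)$ for all $v$, then it is $B$-tame.
\end{claim}

\begin{proof}
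Let $\sigma_0 = (v \wedge B)-(a \wedge B)$. Then $a+\sigma_0 \geq v \wedge B$, and so
$f(a+\sigma_0) \leq f(v)$. The vector $v-a-\sigma_0$ is a sum of unit vectors and of negated unit vectors,
the latter only in coordinates with $a_i>B$. Adding any one of these to $a$ does not increase $f$.
\end{proof}

A \emph{network} consists of a set of \emph{pools}, each pool $A$ having a size $s_A \in \N$, and a
multiset of \emph{slots}, each slot being an ordered triple of distinct pools. Given $\mu$, $p$ and
$w \in \{1,2\}$, we obtain a random instance as follows, with all choices independent. Each slot $d$
receives a gadget $f_d \sim \mu$, and each pool $A$ receives a \emph{supply} of
$x_A \sim w \cdot \mathrm{Bin}(s_A,p)$ units.

An \emph{allocation} gives each slot $d$ a vector $v_d \in \N^3$, meaning that $d$ takes $v_{d,i}$ units
from its $i$-th pool, in such a way that at most $x_A$ units are taken from each pool $A$. Its cost is
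$\sum_d f_d(v_d)$, and $\OPT$ denotes the minimum cost of an allocation.

\begin{theorem}\label{thm:faulty}
Let $B \geq 1$ be an integer and let $\theta,\eta \in (0,1)$. There are constants $\gamma>0$, $K$ and $N_0$
such that the following holds for every fixed integer $N \geq N_0$. There is a deterministic polynomial time
algorithm that receives an instance $(X,\kappa)$ of $\GapVC$ on $t$ vertices, $w \in \{1,2\}$, a rational
$p \in (0,1-\eta]$, and a $(B,\theta)$-admissible distribution $\mu$ with rational probabilities. It outputs
a network and a number $T \in [0,KNt]$ with these properties.
\begin{description}
    \item[Size:] There are at most $Kt$ pools and at most $KNt$ slots, each pool belongs to at least $N$
        slots, and $p\sum_A s_A \leq KNt$.
    \item[YES-case:] If $\tau(X) \leq \kappa$, then with high probability $\OPT \leq T$.
    \item[NO-case:] If $\tau(X) \geq \kappa+\rho t$, then with high probability $\OPT \geq T+\gamma t$.
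\end{description}
\end{theorem}

The constant in the failure probability $O(1/t)$ depends only on $B,\theta,\eta$ and $N$. All other
implicit constants in this section depend only on $B,\theta$ and $\eta$.

We need two lemmas. The first one concerns the prices. Let $M=2B+1$ and $\delta=1/M^2$, and put
\[
    y=(y_1,y_2,y_3)=\Big(\frac{1}{M^2},\ \frac{1}{M},\ 1-\frac{1}{M}-\frac{1}{M^2}\Big).
\]
Thus $\delta=y_1 \leq y_2 \leq y_3$ and $y \cdot \one=1$. For a gadget $f$ let
\[
    \psi(f)=\min_{v \in \N^3}\big(f(v)+y \cdot v\big),
\]
and let the \emph{demand} $a(f)$ be the lexicographically first minimizer. Comparing with $v=0$ we see that
\begin{equation}\label{eq:demand}
    0 \leq \psi(f) \leq f(0) \qquad \text{and} \qquad a_i(f) \leq M^2 f(0).
\end{equation}
If $f$ is a switch, then $a(f)=0$, and $\one$ is a minimizer as well.

\begin{lemma}\label{lem:prices}
Let $f$ be $B$-tame and let $v \in \N^3$. If $v-a(f)$ is not a multiple of $\one$, then
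$f(v)+y \cdot v \geq \psi(f)+\delta$.
\end{lemma}

\begin{proof}
All values of $f(v)+y \cdot v$ are integer multiples of $\delta$. So it suffices to show that if $v$ is a
minimizer, then $v-a$ is a multiple of $\one$, where $a=a(f)$. Write $v-a=\sum_j \sigma_j$ as in the
definition of tameness. The numbers $f(a+\sigma_j)-f(a)+y \cdot \sigma_j$ are non-negative because $a$ is a
minimizer, and their sum is at most 0 because $v$ is one. Hence they all vanish, and each
$y \cdot \sigma_j$ is an integer. Writing $\sigma_j=(k_1,k_2,k_3)$, this says that $M^2$ divides
$(k_1-k_3)+M(k_2-k_3)$. Both differences are less than $M$ in absolute value. Reducing modulo $M$ gives
$k_1=k_3$, and then $k_2=k_3$ follows.
\end{proof}

The second lemma tells us which fluctuations can be absorbed by switches.

\begin{lemma}\label{lem:lattice}
For every prime $q$ there is a constant $C_q$ with the following property. Let $W=\F_q^3$, and let
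$z=(z_{i,g})$ be an integer vector indexed by $\{1,2,3\} \times (W \setminus \{0\})$ such that
\[
    \phi(z):=\sum_{i,g} z_{i,g}\, g = 0 \quad \text{in } W.
\]
Then there are integers $\lambda_\beta$, indexed by the triples $\beta=(g_1,g_2,g_3) \in W^3$ with sum zero,
such that $|\lambda_\beta| \leq C_q\|z\|_\infty$ and $\sum_{\beta:\, g_i=g}\lambda_\beta=z_{i,g}$ for all $i$
and all $g \neq 0$.
\end{lemma}

\begin{proof}
Consider the group of all integer vectors $z$, modulo those that have such a representation with
unrestricted integers $\lambda_\beta$. Let $[i,g]$ be the class of the unit vector at $(i,g)$, and put
$[i,0]=0$. Then $[1,g_1]+[2,g_2]+[3,g_3]=0$ whenever $g_1+g_2+g_3=0$. Setting one of the three vectors to
zero gives $[i,g]=-[j,-g]$ for all $i \neq j$. Since there are three indices, $[i,g]$ does not depend on
$i$, and we call it $[g]$. Now $[-g]=-[g]$, and hence $[g]+[g']=[g+g']$. Therefore the class of any $z$ is
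$[\phi(z)]$, and every $z \in \ker\phi$ has a representation. To bound the coefficients, fix
representations for a basis of the lattice $\ker\phi$ and extend linearly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faulty}]
Fix a prime $q \geq 12/\rho$, and let $\gamma=\delta\rho/4$.

\paragraph{The reduction.}
For a vertex $u$ of $X$ let $W_u \subseteq \F_q^{E(X)}$ be the 3-dimensional space of vectors supported on
the edges at $u$. We write $\chi_e$ for the unit vector of the edge $e$.

There is a pool $A=(i,g)$ for every $i \in \{1,2,3\}$ and $g \in \bigcup_u W_u$. We call $i$ its
\emph{type}, and write $g_A=g$ and $y_A=y_i$. The three pools $(i,0)$ are \emph{global}, and the others are
\emph{local}. The \emph{owners} of a local pool $(i,g)$ are the one or two vertices $u$ with $g \in W_u$.

For every vertex $u$ and every triple $(g_1,g_2,g_3) \in W_u^3$ with sum zero we create a \emph{bundle} of
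$N$ slots, all equal to $((1,g_1),(2,g_2),(3,g_3))$. Each vertex has $q^6$ bundles, and each pool that it
owns belongs to exactly $q^3$ of them. Let $\deg(A)$ be the total number of bundles containing $A$.

The sizes are chosen so that, in expectation, every gadget can have its demand and $h$ switches in every
bundle can receive $\one$, with $\kappa$ units of type 1 to spare. Here
\[
    h=\lfloor \theta N/2 \rfloor, \qquad \alpha_i=N\,\E[a_i(f)]+h, \qquad
    (\kappa_1,\kappa_2,\kappa_3)=(\kappa,0,0),
\]
and $\alpha_i=\Theta(N)$ by~\eqref{eq:demand}. A local pool $A$ of type $i$ gets size
$s_A=\lfloor \alpha_i\deg(A)/(wp) \rfloor$. The size of the global pool $(i,0)$ is chosen so that the sizes of
all pools of type $i$ add up to $\lfloor (tq^6\alpha_i+\kappa_i)/(wp) \rfloor$. It is non-negative, since the
degrees of these pools add up to $tq^6$. Thus the total supply $x^{(i)}$ of type $i$ satisfies
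\begin{equation}\label{eq:supply}
    tq^6\alpha_i+\kappa_i-2 \leq \E[x^{(i)}] \leq tq^6\alpha_i+\kappa_i.
\end{equation}
Finally, let
\[
    \Psi=\sum_d \psi(f_d)-\sum_A y_A x_A \qquad \text{and} \qquad T=\E[\Psi]+\delta\kappa+\gamma t.
\]
The network and $T$ are computable in polynomial time. By~\eqref{eq:supply}, $T$ exceeds
$tq^6\big(N\,\E[f(a(f))]-h\big)+\gamma t$ by a number in $[0,2]$. A switch has $f(a(f))=f(0) \geq 1$, so
$0 \leq T=O(Nt)$. The bounds on the size of the network are immediate.

Given an allocation, let $\ell_A \geq 0$ be the number of units left over in $A$, and define
\[
    \waste=\sum_d\big(f_d(v_d)+y \cdot v_d-\psi(f_d)\big)+\sum_A y_A\ell_A.
\]
Every term of this sum is non-negative. Since $\sum_d y \cdot v_d+\sum_A y_A\ell_A=\sum_A y_Ax_A$, we have
\begin{equation}\label{eq:cost}
    \sum_d f_d(v_d)=\Psi+\waste.
\end{equation}
The variable $\Psi$ does not depend on the allocation. It is a sum of independent terms of total variance
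$O(Nt)$. Hence, with $\xi=\gamma/8$, with high probability
\begin{equation}\label{eq:Psi}
    |\Psi-\E[\Psi]| \leq \xi t.
\end{equation}
It remains to estimate the least possible waste.

\paragraph{NO-case.}
Let $g_{d,1},g_{d,2},g_{d,3}$ be the vectors of the pools of slot $d$, and define the \emph{residue}
\[
    r=\sum_A x_A\, g_A-\sum_d\sum_{i=1}^3 a_i(f_d)\, g_{d,i} \ \in\ \F_q^{E(X)}.
\]
For every allocation we have
\[
    r=\sum_A \ell_A\, g_A+\sum_d\Big(\sum_{i=1}^3\big(v_{d,i}-a_i(f_d)\big)\, g_{d,i}\Big).
\]
The term of each pool and the term of each slot lies in some $W_u$. If the term of a pool is nonzero, then
$\ell_A \geq 1$, and the pool contributes at least $\delta$ to the waste. If the term of a slot is nonzero,
then $v_d-a(f_d)$ is not a multiple of $\one$, because $g_{d,1}+g_{d,2}+g_{d,3}=0$. By
Lemma~\ref{lem:prices} this slot also contributes at least $\delta$. Hence the edges in the support of $r$
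can be covered by at most $\waste/\delta$ vertices. If $Z$ is the number of edges $e$ with $r_e=0$, then
every allocation satisfies
\begin{equation}\label{eq:waste}
    \waste \geq \delta\,(\tau(X)-Z).
\end{equation}

To bound $Z$, condition on all the gadgets and on all the supplies except those of the pools $(1,\chi_e)$.
Then $r_e$ equals $x_{(1,\chi_e)}$ plus a constant, so the coordinates of $r$ are independent. Let
$A=(1,\chi_e)$ and let $\omega \neq 1$ be a $q$-th root of unity. As $q$ is odd, $\omega^w \neq 1$, and
\[
    \big|\E[\omega^{x_A}]\big|=|1-p+p\,\omega^w|^{s_A}
    \leq \exp\big(-s_A\,p(1-p)(1-\cos(2\pi/q))\big).
\]
We have $s_Ap=\Omega(N)$ and $1-p \geq \eta$, so this is at most $1/q$ when $N_0$ is large enough. By
Fourier inversion, $x_A$ falls in any given class modulo $q$ with probability at most $2/q$. Therefore, with
high probability $Z \leq 3|E(X)|/q \leq 3\rho t/8$. If $\tau(X) \geq \kappa+\rho t$, then
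\eqref{eq:cost}, \eqref{eq:Psi} and \eqref{eq:waste} give
\[
    \OPT \geq \E[\Psi]-\xi t+\delta\kappa+\tfrac58\delta\rho t \geq T+\gamma t.
\]

\paragraph{YES-case.}
Let $S$ be a vertex cover of $X$ with $|S| \leq \kappa$. Call a vertex $u$ \emph{typical} if
\begin{enumerate}
    \item every local pool $A=(i,g)$ owned by $u$ has $|x_A-\alpha_i\deg(A)| \leq N^{2/3}$;
    \item in every bundle of $u$, and for every $i$, the sum of $a_i(f_d)$ is within $N^{2/3}$ of
        $N\,\E[a_i(f)]$;
    \item every bundle of $u$ contains at least $3\theta N/4$ switches.
\end{enumerate}
By the Chernoff bound, Theorem~\ref{thm:bernstein} and~\eqref{eq:demand}, a vertex is atypical with
probability $\exp(-\Omega(N^{1/3}))$. Put
\[
    R_u=q^6N+\sum_{A \text{ owned by } u}x_A+M^2\sum_{d \text{ a slot of } u}f_d(0)
    \qquad \text{and} \qquad R=\sum_{u \text{ atypical}}R_u.
\]
Since $\E[R_u^2]=O(N^2)$, the Cauchy--Schwarz inequality gives $\E[R] \leq \xi t/2$ when $N_0$ is large enough.
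Non-adjacent vertices share no local pool and no slot, so their contributions to $R$ are independent, and
$R$ has variance $O(N^2t)$. Thus, using also~\eqref{eq:supply}, with high probability
\begin{equation}\label{eq:good}
    R \leq \xi t \qquad \text{and} \qquad
    \Big|x^{(i)}-\sum_d a_i(f_d)-tq^6h-\kappa_i\Big| \leq \xi t \quad (i=1,2,3).
\end{equation}
Assuming this, we construct an allocation in three steps.

\medskip
\emph{Step 1: dividing the local pools.}
Divide the supply of each local pool among its owners as evenly as possible. For a vertex $u$ and a pool
$A=(i,g)$ that it owns, let
\[
    z^u_{i,g}=(\text{the share of $u$ in $A$})-\sum_{d}a_i(f_d)-q^3h,
\]
where the sum is over the slots of $u$ that contain $A$. We now change the shares so that
$\phi(z^u) \in W_u$ becomes zero for all $u$.

First, for each $u \notin S$ and each edge $e=uu'$, let $j \in \{0,\dots,q-1\}$ be the $e$-th coordinate of
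$\phi(z^u)$, and move $j$ units of the pool $(1,\chi_e)$ from the share of $u$ to the share of $u'$. Since
$u' \in S$, after these moves $\phi(z^u)=0$ for all $u \notin S$. Next, for each $u \in S$ with
$g=\phi(z^u) \neq 0$, discard one unit from the share of $u$ in the pool $(1,g)$.

Now $\phi(z^u)=0$ for every $u$. We have discarded at most $\kappa$ units, all of type 1, and no share has
changed by more than $q$. So if $u$ is typical, then $\|z^u\|_\infty=O(N^{2/3})$. Moreover, in the pools
that $u$ owns, every owner's share is $q^3\alpha_i \pm O(N^{2/3})$, and hence positive. The shares in
the remaining pools will not be used.

\medskip
\emph{Step 2: using up the shares.}
Give the vector 0 to all slots of atypical vertices. For a typical vertex $u$, apply
Lemma~\ref{lem:lattice} to $z^u$. We get an integer $\lambda_\beta$ for each bundle $\beta$ of $u$, with
$|\lambda_\beta|=O(N^{2/3})$, which is at most $\theta N/20$ for large $N_0$. In the bundle $\beta$,
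\emph{turn on} $h+\lambda_\beta$ switches, that is, give them the vector $\one$. Give every other slot its
demand. In each such bundle at least $\theta N/5$ switches are on and at least $\theta N/5$ are off.

Each typical vertex takes exactly its share of each pool that it owns. Hence no local pool is overdrawn, and
the leftovers in the local pools of type $i$ add up to at most $\kappa_i+R$.

\medskip
\emph{Step 3: balancing the global pools.}
The global pools may be overdrawn at this point, in which case we count their leftovers as negative. Let
$L_i$ be the total leftover in all pools of type $i$, and let $D$ be $tq^6h$ minus the number of switches that
are on. By~\eqref{eq:demand}, the demands of type $i$ at atypical vertices add up to at most $R$.
So~\eqref{eq:good} gives
\[
    |L_i-D-\kappa_i| \leq 2\xi t \qquad (i=1,2,3).
\]
It follows that the leftover in each global pool is at least $D-3\xi t$. Also
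$|D| \leq R+O(N^{2/3}t)=O(N^{2/3}t)$.

There are at least $t-R \geq t/2$ typical vertices. Each has a bundle indexed by $(0,0,0)$, which involves
only the global pools. Together these bundles have at least $\theta Nt/10$ switches that are on, and at
least as many that are off. So for large $N_0$ we can change the number of their switches that are on by
exactly $\lfloor D-3\xi t \rfloor$. After this change no pool is overdrawn, and
$L_i \leq \kappa_i+5\xi t+1$.

\medskip
In the resulting allocation every slot of a typical vertex receives a minimizer of $f_d(v)+y \cdot v$, and
wastes nothing. The other slots waste at most $R$ in total. Therefore
\[
    \waste \leq R+\sum_{i=1}^3 y_iL_i \leq \delta\kappa+6\xi t+1.
\]
By~\eqref{eq:cost} and~\eqref{eq:Psi}, $\OPT \leq \E[\Psi]+\delta\kappa+7\xi t+1 \leq T$ once
$t \geq 1/\xi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
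\section{Hamiltonicity and Vertex Percolation}\label{sec:ham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove our main result. All graphs are undirected. The directed versions follow by
replacing every edge with two opposite arcs.

\begin{theorem}\label{thm:ham}
For every $\eta \in (0,1)$ there are constants $C,\zeta>0$ and a deterministic algorithm with the following
property. Its input is an instance of $\GapVC$ on $t_0$ vertices, an integer $n$, and a rational $p$ with
$Ct_0/n \leq p \leq 1-\eta$. In time polynomial in $n$ and the length of $p$ it outputs an $n$-vertex graph
$G$ such that, with probability $1-O(\frac{1}{np})$:
\begin{description}
    \item[YES-case:] $G_p$ is Hamiltonian.
    \item[NO-case:] $\pc(G_p) \geq \zeta np$.
\end{description}
\end{theorem}

We realize the networks of Section~\ref{sec:faulty} as graphs. The cost is the number of ends in a path
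cover, and a pool is a set of vertices, each of which can join two ends.

Let $F$ be the graph on seven vertices that consists of the 5-cycle $u_1b_1cb_2u_2$ and the path
$cu_3b_3$. Let $m=\lfloor 1/p \rfloor$. Obtain $F^*$ from $F$ by replacing each vertex with a clique of size
$m$, its \emph{cloud}, and each edge with a complete bipartite graph. For an induced subgraph $F'$ of
$F^*$ define
\[
    f_{F'}(v)=\min_{\mathcal P}\Big(2|\mathcal P|-\sum_{i=1}^3\min\big(v_i,\,e_i(\mathcal P)\big)\Big),
\]
where $\mathcal P$ ranges over the path covers of $F'$, and $e_i(\mathcal P)$ is the number of ends in the
cloud of $u_i$. In words, we may \emph{serve} up to $v_i$ ends in the cloud of $u_i$, and we pay one for
each unserved end.

\begin{claim}\label{claim:admissible}
For every $p$, the distribution $\mu$ of $f_{F'}$ for $F'=F^*_p$ is $(2^{14},6^{-7})$-admissible. It can be
computed in time polynomial in $m$ and the length of $p$.
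\end{claim}

\begin{proof}
Each $f=f_{F'}$ is non-negative and non-increasing. Covering each nonempty cloud by one path shows that
$f(0) \leq 14$. If two different paths have ends in the same cloud, then joining them does not increase the
cost. So there is always an optimal cover with $e_i(\mathcal P) \leq 2$ for all $i$. Hence
$f(v)=f(v \wedge 2)$, and $f$ is tame by Claim~\ref{claim:tame}.

A cloud keeps exactly one vertex with probability $mp(1-p)^{m-1} \geq 1/6$. Thus $F'$ is a copy of $F$ with
probability at least $6^{-7}$, and we check that $f_F$ is a switch. The Hamiltonian path
$b_3u_3cb_1u_1u_2b_2$ shows that $f_F \leq 2$. The vertex $b_3$ has degree one, so it always carries an
unserved end, and $f_F \geq 1$. Suppose that this is the only unserved end. Then the cover uses the edge
$b_3u_3$, and both edges at each of $b_1$ and $b_2$. The only such cover consists of the paths
$u_1b_1cb_2u_2$ and $u_3b_3$, and it has cost 1 exactly when $v \geq \one$.

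Finally, $f_{F'}$ depends only on the sizes of the seven clouds of $F'$, for which there are $(m+1)^7$
possibilities. Each value can be found by dynamic programming, building the paths one vertex at a time. A
state records the current cloud, the number of vertices used in each cloud, and the numbers of ends served.
\end{proof}

Given a network, we define a graph $H$. It contains a clique $Q$, which is the disjoint union of sets $Q_A$
of size $s_A$, one for each pool. For each slot $(A_1,A_2,A_3)$ it contains a new copy of $F^*$, in which
the cloud of $u_i$ is completely joined to $Q_{A_i}$. The percolated graph $H_p$ determines a random
instance of the network with $w=2$: the gadget $f_d$ is that of the surviving part of the copy at $d$, and
$x_A=2|Q'_A|$, where $Q'_A$ is the surviving part of $Q_A$.

A slot is an \emph{anchor} for its $i$-th pool if exactly two vertices of its copy survive, one in the cloud
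of $u_i$ and one in the cloud of $b_i$. Let $J$ be the number of pools that have no anchor.

\begin{lemma}\label{lem:cover}
For every outcome of the percolation, $\OPT \leq 2\,\pc(H_p) \leq \OPT+2J+3$.
\end{lemma}

\begin{proof}
Take a minimum path cover of $H_p$. Let $v_{d,i}$ be the number of its edges between $Q$ and the cloud of
$u_i$ at slot $d$. This is an allocation, as every vertex of $Q$ lies on at most two of these edges.
Restricting the cover to the copy at $d$ creates exactly $v_{d,i}$ new ends in the cloud of $u_i$, and no
other new ends. So $f_d(v_d)$ is at most the number of original ends in that copy. This proves the first
inequality.

For the second, take an optimal allocation, and in each copy take a cover attaining $f_d(v_d)$. At most
$2|Q'_A|$ ends are served by the pool $A$. Attach them to vertices of $Q'_A$, two to each vertex, except
that one vertex may get a single end. Using edges of the clique $Q$, match up the vertices that got a single
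end, leaving out at most one, and arrange the unused vertices of $Q$ in one path. We obtain a cover of $H_p$
by disjoint paths and cycles, in which there are at most $(\OPT+3)/2$ paths and every cycle meets $Q$. Here
a doubled edge counts as a cycle.

Among all covers with these two properties choose one with the fewest cycles. Let $O$ be one of its
cycles, let $z \in Q'_A$ lie on $O$, and let $z^-$ be a neighbor of $z$ on $O$. No end of a path is
adjacent to a vertex of $O$, as otherwise we could open $O$ and append it to that path.

We claim that $O$ contains all of $Q'_A$. Suppose that $\tilde z \in Q'_A$ is not on $O$. It is adjacent to
$z$, so it is not an end, and it has a neighbor $\tilde z^-$ in the cover. The vertices $z$ and $\tilde z$
have the same closed neighborhood in $H_p$. So we may replace the edges $zz^-$ and $\tilde z\tilde z^-$ by
$z\tilde z^-$ and $\tilde zz^-$. This merges $O$ into the path or cycle of $\tilde z$, a contradiction.

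Next, suppose that $A$ has an anchor, with surviving vertices $u$ and $b$. The only neighbor of $b$ is $u$,
and the other neighbors of $u$ are the vertices of $Q'_A$. If $u$ is on $O$, then $b$ is a one-vertex path
adjacent to $O$. If $u$ is not on $O$, then $u$ is an end of a path and is adjacent to $z$. Both cases are
impossible.

Thus every cycle contains a whole nonempty set $Q'_A$ for which $A$ has no anchor. So there are at most $J$ cycles,
and we delete an edge from each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Let $\gamma,K,N_0$ be given by Theorem~\ref{thm:faulty} for $B=2^{14}$, $\theta=6^{-7}$ and $\eta$. A cloud
is deleted entirely with probability $(1-p)^m \geq \eta/3$. So a slot is an anchor for a given one of its
pools with probability at least $\theta'=6^{-2}(\eta/3)^5$. Fix $N \geq N_0$ such that
$K(1-\theta')^N \leq \gamma/20$, and let $C$ be a large constant, chosen below.

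Let $(X,\kappa)$ consist of $\lfloor np/(Ct_0) \rfloor$ disjoint copies of the given instance. Its number of
vertices satisfies $np/(2C) \leq t \leq np/C$. Apply Theorem~\ref{thm:faulty} with $w=2$ and the distribution
of Claim~\ref{claim:admissible}, and let $H$ be the graph of the resulting network.

We have $\E[J] \leq \gamma t/20$. Changing the outcome at one slot changes $J$ by at most 3, so by the
Efron--Stein inequality the variance of $J$ is $O(t)$. Hence with high probability $J \leq \gamma t/10$.
Together with Lemma~\ref{lem:cover}, this shows that with high probability
\[
    \pc(H_p) \leq \frac T2+\frac{\gamma t}{10}+2 \ \text{ in the YES-case,} \qquad
    \pc(H_p) \geq \frac T2+\frac{\gamma t}{2} \ \text{ in the NO-case.}
\]

The graph $G$ consists of $H$, a disjoint clique $P$ used for padding, and a set $U$ of
$\lceil (T/2+\gamma t/4)/p \rceil$ vertices, each adjacent to all other vertices of $G$. By the size bounds
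in Theorem~\ref{thm:faulty}, $H$ and $U$ together have $O(t/p)$ vertices. We choose $C$ so that this number is at most
$n/2$, and choose $|P|$ so that $G$ has exactly $n$ vertices. With high probability the surviving part $U'$
of $U$ satisfies
\[
    \frac T2+\frac{\gamma t}{5} \leq |U'| \leq \frac T2+\frac{3\gamma t}{10}.
\]

In the YES-case, $G_p-U'$ is covered by at most $\pc(H_p)+1$ paths, which is at most $|U'|$ for large $t$.
Arrange these paths in a cyclic order and insert the vertices of $U'$ into the gaps, at least one in each
gap. This is a Hamiltonian cycle of $G_p$.

In the NO-case, deleting $U'$ from a path cover of $G_p$ adds at most $|U'|$ paths, and there are no edges
between $H$ and $P$. Hence $\pc(G_p) \geq \pc(H_p)-|U'| \geq \gamma t/5$, and we may take
$\zeta=\gamma/(10C)$.
\end{proof}

\begin{corollary}\label{cor:ham}
There is an absolute constant $\zeta_0>0$ such that the following holds for every $\eps>0$ and every
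$p=p(n) \geq \frac{1}{n^{1-\eps}}$. Unless $\NP \subseteq \BPP$, none of the tasks below has a randomized
polynomial time algorithm that, for every $n$-vertex graph $G$, succeeds on input $(G,G_p)$ with
probability at least $2/3$.
\begin{enumerate}
    \item Deciding whether $G_p$ is Hamiltonian.
    \item Approximating the length of a longest path, or of a longest cycle, in $G_p$ within a factor of
        $1-\zeta_0$.
    \item Approximating within a factor of $1+\zeta_0$ the length of a shortest tour through the vertices of $G_p$, where
        adjacent vertices are at distance 1 and all other pairs are at distance 2.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:ham} with $\eta=1/2$, and choose $n$ polynomial in $t_0$ such that
$\min(n^\eps,n/2) \geq Ct_0$. If $p \leq 1/2$, we construct $G$ and sample $G_p$. If $p>1/2$, we construct the
graph for probability $1/2$, keep each vertex outside $P$ with probability $1/(2p)$, and enlarge $P$ so
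that there are again $n$ vertices. Percolating this graph with parameter $p$ keeps each of the original
vertices outside $P$ independently with probability $1/2$, and the proof above does not depend on what
happens to $P$.

In both cases, let $k$ be the number of surviving vertices. In the YES-case, with high probability they
induce a Hamiltonian graph. In the NO-case, with high probability this graph has no path cover with fewer than
$\zeta k/2$ paths. Then every path misses at least $\zeta k/2-1$ vertices, and every tour has length at least
$k+\zeta k/2$. So with $\zeta_0=\zeta/3$ each of the three algorithms would decide $\GapVC$ with
probability $2/3-o(1)$.
\end{proof}

For polynomially small $p$ we can also control the graph before the deletions.

\begin{corollary}\label{cor:robust}
Let $\eps>0$ and $\frac{1}{n^{1-\eps}} \leq p \leq \frac{1}{n^\eps}$. Then there is a reduction from $\GapVC$ to
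$\HamCycle$ that is robust, in the sense of~\cite{RS}, under vertex percolation with parameter $p$.
\end{corollary}

\begin{proof}
Since Hamiltonian Path is $\NP$-complete, we can compute a graph $Y$ that has a Hamiltonian path in the
YES-case and none in the NO-case. Choose $n$ polynomially large so that Theorem~\ref{thm:ham} applies and
$(|V(Y)|+2)p=o(1)$. In its graph $G$, replace $|V(Y)|+2$ vertices of $P$ by a copy of $Y$ and two
vertices $s,s'$. Join $s$ and $s'$ to all of $Y$ and all of $U$, and give the new vertices no other edges.
With probability $1-o(1)$ all the new vertices are deleted, so the conclusions about $G_p$ still hold.

The pair $\{s,s'\}$ separates $Y$ from the rest of $G$, so a Hamiltonian cycle of $G$ contains a
Hamiltonian path of $Y$. Hence $G$ is not Hamiltonian in the NO-case. In the YES-case, $G-U$ is covered by a
path from $s$ to $s'$ through $Y$, one path for each of $P$ and $Q$, and one path for each copy of $F^*$. These
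are $O(t)$ paths, all of whose ends are adjacent to all of $U$. Since $|U| \geq \gamma t/(4p)$ and $p=o(1)$, the
graph $G$ is Hamiltonian when $n$ is large enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangle Packing and Vertex Percolation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\nu(G)$ be the maximum number of vertex-disjoint triangles in $G$. Here a broken gadget may consume an
unbounded amount of resources, and we use the full generality of tameness.

\begin{theorem}\label{thm:triangles}
There is an absolute constant $\zeta_1>0$ such that the following holds for every $\eps>0$ and every
$p=p(n) \geq \frac{1}{n^{1-\eps}}$. Unless $\NP \subseteq \BPP$, no randomized polynomial time algorithm
approximates $\nu(G_p)$ within a factor of $1-\zeta_1$ with probability at least $2/3$ for every $n$-vertex
graph $G$. This holds even if $G$ is given with a partition into three independent sets.

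In particular, the same is true for 3-Dimensional Matching when each element is kept with probability
$p$, and a triple is kept if all of its elements are.
\end{theorem}

\begin{proof}
As in Corollary~\ref{cor:ham}, we may assume that $p \leq 1/2$. Let $F$ now be the graph on nine vertices
formed by the triangles $b_ib'_ic_i$, for $i=1,2,3$, and $c_1c_2c_3$. Obtain $F^*$ by replacing each vertex
with an \emph{independent} cloud of size $m=\lfloor 1/p \rfloor$, and each edge with a complete bipartite
graph. Given a network, the graph $G$ has an independent set $Q=\bigcup_A Q_A$ with $|Q_A|=s_A$. For each
slot $(A_1,A_2,A_3)$ it has a copy of $F^*$, in which the clouds of $b_i$ and $b'_i$ are completely joined to
$Q_{A_i}$. We pad $G$ with isolated vertices.

For an induced subgraph $F'$ of $F^*$, let $\nu_{F'}(v)$ be the maximum number of disjoint triangles after
adding, for each $i$, a set of $v_i$ new vertices joined to the clouds of $b_i$ and $b'_i$. Let
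$f_{F'}(v)=|V(F')|-\nu_{F'}(v)$. This is a gadget, with $f_{F'}(v)=f_{F'}(v \wedge m)$. We show that its
distribution for $F'=F^*_p$ is admissible with absolute constants.

First, $\E[2^{f_{F'}(0)}] \leq (1+p)^{9m} \leq 3^9$. Second, with probability at least $6^{-9}$ every cloud
keeps exactly one vertex. In that case the three triangles $b_ib'_ic_i$ are always available. Four disjoint
triangles need three new vertices, and at most one new vertex of each kind can be used. If $v \geq \one$,
then the three triangles through the new vertices and $c_1c_2c_3$ are disjoint. So the gadget is a switch.

It remains to check tameness. There are seven kinds of triangles and twelve classes of vertices, namely
the nine clouds and the three sets of new vertices. Let $\Gamma$ be their $12 \times 7$ incidence matrix,
and let $\mathbf m \in \N^9$ list the sizes of the clouds of $F'$. Then $\nu_{F'}(v)$ is the maximum of
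$\|z\|_1$ over the non-negative integer solutions $(z,\ell)$ of
\[
    \Gamma z+\ell=(\mathbf m,v).
\]
In particular, the distribution can be computed in polynomial time by enumeration. Let
$\pi=(z,\ell,a)$ and $\pi'=(z',\ell',v)$ be optimal solutions for $a$ and for $v$. Their difference lies
in the integer kernel of a fixed matrix, which does not depend on $\mathbf m$. By Gordan's lemma, the
integer kernel vectors in any closed orthant form a finitely generated monoid. So
$\pi'-\pi=\sum_j\pi_j$, where the $\pi_j$ are kernel vectors that lie in a common orthant and whose
entries are bounded by an absolute constant. Each $\pi+\pi_j$ lies coordinatewise between $\pi$ and $\pi'$,
and is therefore a non-negative solution. Let $\sigma_j$ consist of the last three coordinates of $\pi_j$,
and let $k_j$ be the sum of its first seven. Then $f_{F'}(a+\sigma_j)-f_{F'}(a) \leq -k_j$, while
$-\sum_j k_j=f_{F'}(v)-f_{F'}(a)$. This proves tameness.

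Now apply Theorem~\ref{thm:faulty} with $w=1$ and $N=N_0$, choosing $n$ polynomial in $t$ and large enough to accommodate the
$O(t/p)$ vertices of the construction. A triangle of $G$ has at most one vertex in $Q$, and its other
vertices lie in a single copy of $F^*$. Hence
\[
    \nu(G_p)=\Sigma-\OPT,
\]
where $\Sigma$ is the number of surviving vertices in all the copies. We have $\E[\Sigma]=O(t)$, and with high probability
$|\Sigma-\E[\Sigma]| \leq \gamma t/4$. So with high probability $\nu(G_p) \geq \E[\Sigma]-T-\gamma t/4$ in the
YES-case, and $\nu(G_p) \leq \E[\Sigma]-T-3\gamma t/4$ in the NO-case. This is a constant multiplicative gap.

For the partition, give color $i$ to the pools of type $i$ and to the clouds of $c_i$, and give the other
two colors to the clouds of $b_i$ and $b'_i$. The triangles of $G$ then form an instance of 3-Dimensional
Matching.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
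\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Random vertex deletions do not make Hamiltonicity easy, even when they break almost every gadget of the
reduction. The proof needs only a switch and a pool of interchangeable resources, so it should apply to
other packing and covering problems. A natural test is packing copies of an arbitrary fixed connected graph on
at least three vertices. There a single copy may pass through a pool and meet several gadgets, which
Theorem~\ref{thm:faulty} does not allow.

Our approximation gaps are very small. We do not know whether Longest Path on vertex-percolated graphs is
hard to approximate within every constant factor, as it is in the worst case~\cite{KMR}.

Finally, for constant $p$ our reduction is only weakly robust: the graph $G$ itself may be Hamiltonian in
the NO-case. This has no effect on the hardness of $G_p$, but it leaves open whether the stronger kind of
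reduction defined in~\cite{RS} exists in this range. A positive answer to the following problem would show that it does
not, unless $\NP \subseteq \BPP$.

\begin{problem}
Let $p>0$ be a small constant. Is there a polynomial time algorithm that finds a Hamiltonian cycle in $G$,
given the promise that $G$ is Hamiltonian and that $G_p$ is Hamiltonian with high probability?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aliev}
I.~Aliev.
\newblock On the lattice programming gap of the group problems.
\newblock arXiv:1404.6967, 2014.

\bibitem{AK}
P.~Alimonti and V.~Kann.
\newblock Hardness of approximating problems on cubic graphs.
\newblock In {\em CIAC}, LNCS 1203, 1997.

\bibitem{ALMSS}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
\newblock Proof verification and the hardness of approximation problems.
\newblock {\em J. ACM}, 45(3):501--555, 1998.

\bibitem{AS}
S.~Arora and S.~Safra.
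\newblock Probabilistic checking of proofs: a new characterization of NP.
\newblock {\em J. ACM}, 45(1):70--122, 1998.

\bibitem{BBV}
D.~Bauer, H.~J. Broersma, and H.~J. Veldman.
\newblock Not every 2-tough graph is Hamiltonian.
\newblock {\em Discrete Appl. Math.}, 99:317--321, 2000.

\bibitem{BRS}
H.~Bennett, D.~Reichman, and I.~Shinkar.
\newblock On percolation and NP-hardness.
\newblock In {\em ICALP}, LIPIcs 55, pages 80:1--80:14, 2016.

\bibitem{BFF}
B.~Bollob\'as, T.~I. Fenner, and A.~M. Frieze.
\newblock An algorithm for finding Hamilton paths and cycles in random graphs.
\newblock {\em Combinatorica}, 7(4):327--341, 1987.

\bibitem{CC}
M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a.
\newblock Complexity of approximating bounded variants of optimization problems.
\newblock {\em Theoret. Comput. Sci.}, 354(3):320--338, 2006.

\bibitem{CHS}
M.~Christoph, Z.~Hunter, and B.~Sudakov.
\newblock Thinning and sprinkling: from robust sampling to almost Hamiltonicity.
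\newblock arXiv:2609.30165, 2026.

\bibitem{DKM}
N.~Dragani\'c, P.~Keevash, and A.~M\"uyesser.
\newblock Cyclic subsets in regular Dirac graphs.
\newblock {\em Int. Math. Res. Not.}, 2025.

\bibitem{GGW}
D.~Gamarnik, D.~Goldberg, and T.~Weber.
\newblock PTAS for maximum weight independent set problem with random weights in bounded degree graphs.
\newblock In {\em SODA}, 2010.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability}.
\newblock Freeman, 1979.

\bibitem{Gomory}
R.~E. Gomory.
\newblock On the relation between integer and noninteger solutions to linear programs.
\newblock {\em Proc. Nat. Acad. Sci. USA}, 53:260--265, 1965.

\bibitem{Graver}
J.~E. Graver.
\newblock On the foundations of linear and integer linear programming I.
\newblock {\em Math. Programming}, 9:207--226, 1975.

\bibitem{HLMS}
Z.~Hunter, T.~Liu, A.~Milojevi\'c, and B.~Sudakov.
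\newblock Cyclic subsets of tournaments.
\newblock arXiv:2508.03634, 2025.

\bibitem{Kann}
V.~Kann.
\newblock Maximum bounded 3-dimensional matching is MAX SNP-complete.
\newblock {\em Inform. Process. Lett.}, 37(1):27--35, 1991.

\bibitem{KMR}
D.~Karger, R.~Motwani, and G.~D.~S. Ramkumar.
\newblock On approximating the longest path in a graph.
\newblock {\em Algorithmica}, 18(1):82--98, 1997.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
\newblock The traveling salesman problem with distances one and two.
\newblock {\em Math. Oper. Res.}, 18(1):1--11, 1993.

\bibitem{RS}
D.~Reichman and I.~Shinkar.
\newblock On percolation and NP-hardness.
\newblock arXiv:1508.02071, 2015.

\bibitem{Vershynin}
R.~Vershynin.
\newblock {\em High-Dimensional Probability}.
\newblock Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
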